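\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sq}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corol}[teo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[$H^2$ regularity for the $p(x)$-Laplacian beyond the plane]
{$H^2$ regularity for the $p(x)$-Laplacian in three-dimensional convex domains, and its failure in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global $H^2$ regularity for the $p(x)$-Laplacian with $H^2$ Dirichlet data in three-dimensional convex or $C^2$ domains, for every Lipschitz exponent with $\min p>1$. In dimension $N\ge4$ the same holds if $\max p<3+\frac2{N-2}$. For every $N\ge5$ some upper bound on $p$ is necessary, even for $p$-harmonic functions in a ball. In particular, a constant exponent $p$ gives global $H^2$ regularity in all dimensions if and only if $p\le3$.
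\end{abstract}

\maketitle

\section{Introduction}

Given a bounded domain $\Om\subset\R^N$, $N\ge2$, and an exponent $p:\overline\Om\to(1,\infty)$, consider the Dirichlet problem
\begin{equation}\label{problem}
\begin{cases}
-\Delta_{p(x)}u=f&\text{in }\Om,\\
u=g&\text{on }\partial\Om,
\end{cases}
\end{equation}
for the operator $\Delta_{p(x)}u=\dv(|\nabla u|^{p(x)-2}\nabla u)$. We ask whether $g\in H^2(\Om)$ forces $u\in H^2(\Om)$. Error bounds for finite element approximations of \eqref{problem} rest on this regularity.

In the plane the answer is known. Liu and Barrett \cite{LB} treated constant exponents $1<p\le2$. Del Pezzo and Mart\'inez \cite{DPM} then showed that $u\in H^2(\Om)$ under the following conditions:
\begin{itemize}
\item $\Om\subset\R^2$ is convex or of class $C^2$, and $g\in H^2(\Om)$;
\item $p$ is Lipschitz and $\min p>1$;
\item $f\in L^q(\Om)$ for some $q>2$, and $f=0$ on $\{p>2\}$.
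\end{itemize}
They need no upper bound on $p$. Their proof uses the $H^2$ estimate for linear nondivergence equations with measurable coefficients. For $N\ge3$ this estimate is available under the Cordes condition, which for the $p$-Laplacian reads
\begin{equation}\label{cordes}
p<3+\frac2{N-2}.
\end{equation}

For constant $p$ in the range \eqref{cordes} and $f=0$, Manfredi and Weitsman \cite{MW} proved interior $H^2$ regularity, and Haarala and Sarsa \cite{HS} proved global $H^2$ regularity for $g\in H^2\cap W^{1,p}$. Weakly differentiable sources are treated for constant $p<3$ in \cite{Ce,MMS}. The estimates of Cianchi and Maz'ya \cite{CM} hold for all constant $p$, but they concern $|\nabla u|^{p-2}\nabla u$ and zero boundary data.

Outside \eqref{cordes}, the available $H^2$ results are interior ones, for constant $p$. Kim \cite{K1} enlarged the range by an explicit positive amount in each dimension. For $N=3$, an unrefereed manuscript of Jin \cite{Jin} applies the Gauss--Bonnet formula to the level surfaces and bounds $\int|D^2u|^2/|\nabla u|$ locally, and Kim \cite{K2} has improved the weight. For $N\ge3$ we know of no global $H^2$ result outside \eqref{cordes}. Nor do we know of an example with $f=0$ showing that any restriction on $p$ is needed.

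\medskip

We show that no restriction is needed for $N=3$, and that one is needed for each $N\ge5$. Our assumptions on the source are:
\begin{enumerate}
\item[(H1)] $f\in L^q(\Om)$ with $q>2$ and $q\ge N$;
\item[(H2)] there are $\delta_0>0$ and $f_0\in H^1(\Om)\cap L^q(\Om)$ such that $f=f_0$ a.e.\ in $\{p>2\}$ and $f_0=0$ a.e.\ in $\{p>3-\delta_0\}$.
\end{enumerate}

\begin{teo}\label{main}
Let $N\in\{2,3\}$ and let $\Om\subset\R^N$ be a bounded domain which is convex or of class $C^2$. Let $p\in\Lip(\overline\Om)$ with $\min p>1$, let $g\in H^2(\Om)\cap W^{1,p(\cdot)}(\Om)$, and let $f$ satisfy {\rm(H1)} and {\rm(H2)}. Then the weak solution of \eqref{problem} belongs to $H^2(\Om)$.
\end{teo}

\begin{teo}\label{anyN}
The same statement holds for $N\ge4$ if $\max p<3+\frac2{N-2}$.
\end{teo}

\begin{teo}\label{counter}
Let $B$ be the unit ball of $\R^N$ and let $p$ be constant. Assume that
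\[
N\ge6\ \text{ and }\ p>3+\frac6{N-4},\qquad\text{or}\qquad N=5\ \text{ and }\ p\ge45.
\]
Then for each $\alpha\in(0,\frac12)$ there is $g\in H^2(B)\cap C^{1,\alpha}(\overline B)$ such that the $p$-harmonic function with boundary values $g$ does not belong to $H^2(B)$.
\end{teo}

Both thresholds decrease to $3$ as $N\to\infty$, so these theorems determine the range that does not depend on the dimension.

\begin{corol}
Let $p>1$ be constant and $f=0$. The solution of \eqref{problem} lies in $H^2(\Om)$ for every $N\ge2$, every bounded convex $\Om\subset\R^N$ and every $g\in H^2(\Om)\cap W^{1,p}(\Om)$ if and only if $p\le3$.
\end{corol}

In the plane $H^2\subset W^{1,p(\cdot)}$, so the two main theorems of \cite{DPM} are the case $N=2$, $f_0=0$ of Theorem \ref{main}. We do not decide whether an upper bound on $p$ is needed when $N=4$; see Section \ref{comments}.

Theorem \ref{anyN} and the planar case combine the methods of \cite{DPM,HS} with an integration by parts in the source term, in the spirit of \cite{Ce,MMS}. The main work lies in the three-dimensional case and in the counterexample. In dimension three we start from Jin's idea, which is related to the level set method of Stern \cite{St}. We prove the version we need, for variable exponents and for half-balls with affine data. To reach general data and domains, we measure the distance from $u$ to affine functions at each boundary point and scale, in the manner of Dorronsoro \cite{Do}. The errors caused by an edge of a convex domain are not square summable by themselves. They become so because curvature makes the slope of $u-g$ decay. We quantify this by a barrier iteration of the kind used by Li and Wang \cite{LW}.

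\medskip

\noindent{\bf Organization of the paper}. Section \ref{prelim} lists the known results that we use. Section \ref{regularized} deals with the regularized problem and proves Theorem \ref{anyN}. Section \ref{model} treats balls and half-balls in $\R^3$, and Section \ref{boundary} completes the proof of Theorem \ref{main}. Theorem \ref{counter} is proved in Section \ref{high}. Section \ref{comments} contains some comments, and Appendix \ref{app} a lemma on convex functions.

\section{Preliminaries}\label{prelim}

We write $p_1=\min p$ and $p_2=\max p$, and we refer to \cite{DHHR} for the spaces $W^{1,p(\cdot)}$. The weak solution of \eqref{problem} is the unique minimizer of
\[
\mathcal J(v)=\int_\Om\Big(\frac{|\nabla v|^{p(x)}}{p(x)}-fv\Big)dx\qquad\text{in }g+W^{1,p(\cdot)}_0(\Om).
\]

We often use the comparison principle. Let $v_1$ be a weak subsolution and $v_2$ a weak supersolution of $\Delta_{p(x)}v=0$ in a bounded open set. If $v_1\le v_2$ on the boundary, either continuously or in the Sobolev sense, then $v_1\le v_2$ inside. This follows by testing with $(v_1-v_2-\delta)_+$.

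If $p_1>2$ and $W\in C^2$, then $|\nabla W|^{p-2}\nabla W$ is locally Lipschitz. Hence $W$ is a supersolution provided that, a.e.\ in $\{\nabla W\ne0\}$,
\begin{equation}\label{super}
\tr(\mathcal AD^2W)+\log|\nabla W|\,\nabla p\cdot\nabla W\le0,\qquad
\mathcal A=I+(p-2)\frac{\nabla W\otimes\nabla W}{|\nabla W|^2}.
\end{equation}

The following gradient estimate is due to Fan.

\begin{teo}\label{fan}
Let $G$ be a smooth bounded domain and let $P,b\in\Lip(\overline G)$ with $\min P>1$. Let $0\le\ep\le1$ and $F\in L^\infty(G)$, and let $V$ be a bounded weak solution of
\[
-\dv\big(e^{b}(\ep+|\nabla V|^2)^{\frac{P-2}2}\nabla V\big)=F\quad\text{in }G.
\]
Suppose that $V$ has $C^{1,\gamma}$ boundary values on a relatively open set $T\subset\partial G$. Then $V$ is $C^{1,\alpha}$ on each compact subset of $G\cup T$. The exponent and the norm depend only on these sets, on $\gamma$ and $\min P$, and on bounds for $\|V\|_\infty$, $\|F\|_\infty$, the Lipschitz norms of $P$ and $b$, and the $C^{1,\gamma}$ norm of the boundary values.
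\end{teo}

The cases $T=\emptyset$ and $T=\partial G$ are Theorems 1.1 and 1.2 of \cite{Fan}. The proof of the latter is local and gives the statement above. Solutions with bounded boundary values are bounded, by \cite{FZ}.

Finally, if $G$ is smooth and $U\in H^2(G)\cap H^1_0(G)$, then
\begin{equation}\label{MT}
\int_G|D^2U|^2=\int_G(\Delta U)^2-\int_{\partial G}\mathcal H\,|\nabla U|^2 .
\end{equation}
Here $\mathcal H$ is the sum of the principal curvatures, which is nonnegative for convex $G$; see \cite[Section 3.1.1]{Gr}.

\section{$H^2$ estimates for the regularized problem in any dimension}\label{regularized}

In this section $N\ge2$ is arbitrary and $\Om,p,f,g$ are otherwise as in Theorem \ref{main}.

Since $\Om$ is convex or $C^2$, it is the increasing union of smooth domains $\Om_j$ which are uniformly Lipschitz and satisfy $\mathcal H\ge-C$. The Sobolev and trace inequalities hold in $\Om_j$ with uniform constants. A partition of unity and mollification from the inside give $g_j\in C^\infty(\overline\Om)$ converging to $g$ both in $H^2$ and in $W^{1,p(\cdot)}$. Put $f_1=f-f_0$, so that $f_1=0$ on $\{p>2\}$. Let $f_{0,j}$ and $f_{1,j}$ be the truncations of $f_0$ and $f_1$ at height $j$. With $\ep=1/j$, let $u_j$ solve
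\begin{equation}\label{reg}
\begin{cases}
-\dv\big((\ep+|\nabla u_j|^2)^{\frac{p-2}2}\nabla u_j\big)=f_{0,j}+f_{1,j}&\text{in }\Om_j,\\
u_j=g_j&\text{on }\partial\Om_j,
\end{cases}
\end{equation}
and set $u_j=g_j$ in $\Om\setminus\Om_j$. By Theorem \ref{fan}, $u_j\in C^1(\overline\Om_j)$. The equation is then uniformly elliptic and Lipschitz in $x$, so difference quotients give $u_j\in H^2(\Om_j)$.

\begin{lema}\label{conv}
The functions $u_j$ converge weakly to $u$ in $W^{1,p(\cdot)}(\Om)$.
\end{lema}

\begin{proof}
Let $\mathcal J_j$ be the energy associated with \eqref{reg}, integrated over $\Om$. The sources converge to $f$ in $L^N$, and $W^{1,1}_0\subset L^{N/(N-1)}$. Hence $\mathcal J_j(u_j)\le\mathcal J_j(g_j)$ bounds $u_j$ in $W^{1,p(\cdot)}(\Om)$. Any weak limit $\tilde u$ of a subsequence lies in $g+W_0^{1,p(\cdot)}(\Om)$. For $\phi\in C_0^\infty(\Om)$ we have, along that subsequence,
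\[
\mathcal J(\tilde u)\le\liminf\mathcal J_j(u_j)\le\lim\mathcal J_j(g_j+\phi)=\mathcal J(g+\phi).
\]
Therefore $\tilde u=u$.
\end{proof}

\begin{prop}\label{local}
Let $x_0\in\overline\Om$ satisfy $(N-2)(p(x_0)-3)<2$. Then $u\in H^2(\Om\cap B_r(x_0))$ for some $r>0$.
\end{prop}

\begin{proof}
By Lemma \ref{conv} it suffices to bound $u_j$ uniformly. We drop the index $j$; all norms are over $\Om_j$. Let $0\le\zeta\le1$ be a cut-off function with small support, equal to $1$ near $x_0$. Let $\eta=\zeta^k$ with $k$ large, and put
\[
v=(\ep+|\nabla u|^2)^{1/2},\quad Z=1+|u|+v,\quad X=\|\eta D^2u\|_2,\quad Y=\|\eta Z\|_{H^1}.
\]
We write $\mathcal R$ for any quantity bounded by $C(1+X)^a$, with $C$ and $a<1$ independent of $j$. With $n=v^{-2}D^2u\nabla u\cdot\nabla u$, the equation becomes
\begin{equation}\label{nondiv}
\Delta u+(p-2)n=-f_0v^{2-p}-G,\qquad G=f_1v^{2-p}+\log v\,\nabla p\cdot\nabla u .
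\end{equation}

{\it Step 1: lower order terms.} Let $b=1+1/N$ and $s=2+4/N$, so that $H^1\subset L^s$. Define $\vartheta\in(0,1)$ by $\frac1{2b}=\frac\vartheta s+1-\vartheta$, and take $k$ with $k\vartheta\le k-2$. Since $\|Z\|_1\le C$,
\[
\|\zeta^{k-2}Z\|_{2b}\le\|\eta Z\|_s^\vartheta\|Z\|_1^{1-\vartheta}\le CY^\vartheta .
\]
From $|\nabla Z|\le|D^2u|+Z$ we get $Y\le X+CY^\vartheta$. Thus $Y\le C(1+X)$ and $\|\zeta^{k-2}Z\|_{2b}=\mathcal R$. For small $\tau>0$ it follows that
\[
\|\eta\log v\,\nabla u\|_2\le C\|\eta Z^{1+\tau}\|_2\le C\|\zeta^{k-2}Z\|_{2b}^{1+\tau}=\mathcal R .
\]
On $\{p\le2\}$ we have $\eta v^{2-p}\le(\eta Z)^a$ with $a=\max\{2-p_1,\frac12\}$. By (H1), $H^1\subset L^{2q/(q-2)}$, and so
\begin{equation}\label{f1}
\|\eta f_1v^{2-p}\|_2\le C\|f_1\|_q\,Y^a=\mathcal R .
\end{equation}
Hence $\|\eta G\|_2=\mathcal R$.

Let $U=\eta(u-g)$. Then $\|\nabla U\|_2+\|D^2U-\eta D^2u\|_2=\mathcal R$. The trace inequality gives $\int_{\partial\Om_j}|\nabla U|^2\le C\|\nabla U\|_2\|\nabla U\|_{H^1}=\mathcal R^2$. So \eqref{MT} yields $X\le\|\eta\Delta u\|_2+\mathcal R$. To bound $X$, it remains to show that
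\begin{equation}\label{goal}
\|\eta\Delta u\|_2\le\kappa X+\mathcal R\qquad\text{for some fixed }\kappa<1 .
\end{equation}

{\it Step 2: the case $p(x_0)<2$ or $p(x_0)\ge3$.} Here $\|\eta f_0v^{2-p}\|_2=\mathcal R$. In the first case this follows as in \eqref{f1}, and in the second $\eta f_0=0$.

Let $M$ be a symmetric matrix, $\nu$ a unit vector and $t>-1$. If $\tr M+tM_{\nu\nu}=0$, then $|M|^2\ge\big(1+\frac{(1+t)^2}{N-1}\big)M_{\nu\nu}^2$. Subtracting a multiple of the identity from a general $M$, we obtain
\[
|\tr M|\le\kappa(t)|M|+C|\tr M+tM_{\nu\nu}|,\qquad\kappa(t)^2=\frac{t^2}{1+\frac{(1+t)^2}{N-1}} .
\]
We have $\kappa(t)<1$ when $t>-1$ and $(N-2)t<N$. On the support of $\eta$, the number $t=(p-2)|\nabla u|^2/v^2$ stays in a compact subset of this range. Thus \eqref{nondiv} gives \eqref{goal}.

{\it Step 3: the case $2\le p(x_0)<3$.} We may assume that $|p-2|\le\kappa<1$ and $3-p\le1+\frac1{2N}$ on the support of $\eta$. There $(1+|\log v|)v^{3-p}\le CZ^b$. Multiply \eqref{nondiv} by $\eta^2(\Delta u-(p-2)n)$ and integrate. In the term containing $f_0$, use
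\[
v^{2-p}(\Delta u-(p-2)n)=\dv(v^{2-p}\nabla u)+v^{2-p}\log v\,\nabla p\cdot\nabla u
\]
and integrate by parts. Since $\eta^2+|\nabla\eta^2|\le C\eta^b$, we get
\[
\|\eta\Delta u\|_2^2\le\kappa^2X^2+X\mathcal R+C\int_{\partial\Om_j}|f_0|(\eta Z)^b+C\int_{\Om_j}(|f_0|+|\nabla f_0|)(\eta Z)^b .
\]
The space $H^1(\Om_j)$ embeds in $L^{2b}(\Om_j)$ and has traces in $L^{2b}(\partial\Om_j)$. So the last two terms are at most $C\|f_0\|_{H^1}Y^b$. As $b<2$, \eqref{goal} follows.
\end{proof}

Covering $\overline\Om$ by finitely many balls, we obtain Theorem \ref{anyN} and the case $N=2$ of Theorem \ref{main}.

\section{Balls and half-balls in dimension three}\label{model}

In this section $N=3$, and $D_r$ denotes either the ball $B_r$ or the half-ball $B_r^+=B_r\cap\{x_3>0\}$. Conditions on the flat face $\{x_3=0\}$ are void for a ball. The first lemma adapts the argument of \cite{Jin}.

\begin{lema}\label{GB}
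Let $V\in C^\infty(\overline D_{1/2})$ be affine on the flat face and satisfy the weak maximum and minimum principles in every open subset. Put $w=|\nabla V|$ and $\nu=\nabla V/w$. Suppose that, where $w>0$,
\[
\Delta V+aV_{\nu\nu}=F,\qquad 0\le a\le\Lambda,\qquad w\le\Lambda,\qquad F^2\le\Lambda w,
\]
and that $a\le\frac12$ wherever $w$ is small enough. Then
\[
\int_{D_{1/4}\cap\{w>0\}}\frac{|D^2V|^2}w\,dx\le C(\Lambda).
\]
\end{lema}

\begin{proof}
We have $D^2V=0$ a.e.\ in $\{w=0\}$, and we omit this set from all volume integrals. For $\frac14\le R\le\frac12$, let $\Gamma_R$ be the spherical part of $\partial D_R$, and put
\[
J(R)=\int_{D_R}\frac{|D^2V|^2}{w},\qquad \mathcal B(R)=1+\int_{\Gamma_R}|D^2V| .
\]
In an orthonormal basis ending with $\nu$, write $D^2V=\begin{pmatrix}S&m\\m^T&n\end{pmatrix}$. Then $\det S=w^2K$, where $K$ is the Gauss curvature of the level surface. The equation reads $\tr S=F-(1+a)n$. Let
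\[
Q=|m|^2-n\tr S=|m|^2+(1+a)n^2-Fn,\qquad Y=D^2V\nabla V-\Delta V\,\nabla V .
\]
Then $\dv Y=|D^2V|^2-(\Delta V)^2=2Q-2\det S$ and $Y\cdot\nabla w=wQ$. So, for $\eta>0$ and $\phi=(\eta+w^2)^{-1/2}$,
\begin{equation}\label{divY}
\dv(\phi Y)=\phi\,(Q-2\det S)+\eta\phi^3Q .
\end{equation}

{\it Step 1: the flux.} On $\Gamma_R$ we have $|\phi Y|\le C|D^2V|$. On the flat face the tangential gradient $\nabla'V$ is a constant $\xi$, and
\[
\phi Y_3=\frac{\xi\cdot\nabla'V_3}{\sqrt{\eta+|\xi|^2+V_3^2}}=\xi\cdot\nabla'\operatorname{arsinh}\frac{V_3}{\sqrt{\eta+|\xi|^2}} .
\]
By the divergence theorem in the plane, the integral of this over the flat face has absolute value at most $2\pi R\Lambda$. Hence $\int_{D_R}\dv(\phi Y)\le C\mathcal B(R)$.

We now let $\eta\to0$. Let $S^\circ$ be the trace-free part of $S$, so that $2\det S=\frac12(\tr S)^2-|S^\circ|^2$. Where $a\le\frac12$ we have $(1+a)-\frac12(1+a)^2\ge\frac38$, and therefore $Q-2\det S\ge c|D^2V|^2-CF^2$. Also $Q\ge-F^2$. Thus $\dv(\phi Y)\ge c\phi|D^2V|^2-C$ where $w$ is small. Elsewhere $\dv(\phi Y)$ is bounded uniformly in $\eta$. Monotone convergence gives $J(\frac12)<\infty$. Dominated convergence in \eqref{divY} then gives
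\begin{equation}\label{flux}
\int_{D_R}\frac{Q-2\det S}{w}\le C\mathcal B(R),\qquad C=C(\Lambda).
\end{equation}

{\it Step 2: the level surfaces.} By Sard's theorem, a.e.\ $t$ is a regular value of $V$ and of its restrictions to the faces and the edge of $D_R$. Then $\Sigma_t=\{V=t\}\cap\overline D_R$ is a compact surface with piecewise smooth boundary. It has no closed component, because $V$ would be constant in the enclosed region. Hence $\chi(\Sigma_t)$ is at most the number of boundary curves.

Let $T(t)$ be the total curvature of $\partial\Sigma_t$ in $\R^3$, including the angles at the corners. By Fenchel's theorem each boundary curve contributes at least $2\pi$ to $T(t)$. The Gauss--Bonnet formula gives
\[
\int_{\Sigma_t}K\le2\pi\chi(\Sigma_t)+T(t)\le2T(t).
\]
On the flat face, $\partial\Sigma_t$ is empty or a segment, so there are at most two corners. On $\Gamma_R$ its curvature is at most $C(|D^2V|+1)/|\nabla_{\Gamma_R}V|$. The range of $V$ has length at most $\Lambda$. The coarea formula in $D_R$ and on $\Gamma_R$ now yields
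\begin{equation}\label{curv}
\int_{D_R}\frac{\det S}{w}=\int_\R\int_{\Sigma_t}K\,dt\le2\int_\R T(t)\,dt\le C\mathcal B(R).
\end{equation}

{\it Step 3: conclusion.} Since $|m|^2+\frac12n^2\le Q+\frac12F^2$, there is $C_0\ge1$ with
\begin{align*}
|D^2V|^2&=(\tr S)^2+2|m|^2+n^2-2\det S\\
&\le C_0(Q-2\det S)+2(C_0-1)\det S+CF^2 .
\end{align*}
By \eqref{flux}, \eqref{curv} and the Cauchy--Schwarz inequality on $\Gamma_R$, we get $J\le C_1(1+\sqrt{J'})$ a.e.\ in $(\frac14,\frac12)$, with $C_1=C_1(\Lambda)$. If $J(\frac14)>2C_1$, then $(-1/J)'\ge1/(4C_1^2)$ on this interval. Integrating gives $J(\frac14)\le16C_1^2$.
\end{proof}

\begin{lema}\label{flat}
Assume $p_1>3$. There are $r_0>0$ and a bounded nondecreasing function $\sigma$ with $\sigma(0+)=0$, depending only on $p_1$, $p_2$ and $\Lip p$, with the following property. Let $r\le r_0$, let $\Delta_{p(x)}v=0$ in $D_r$, and let $\ell$ be an affine function with $v=\ell$ on the flat face. Suppose that
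\[
\sup_{D_r}|v-\ell|\le Ar,\qquad r^{7/8}(1+|\nabla\ell|)\le A\le r^{-2}.
\]
Then $v\in H^2(D_{r/4})$, and for every measurable $E\subset D_{r/4}$
\[
\int_E|D^2v|^2\le\sigma(|E|/r^3)\,rA^2 .
\]
\end{lema}

\begin{proof}
Put $M=A+|\nabla\ell|$, $\delta=A/M$, $\xi=\nabla\ell/M$ and $V(x)=(v(rx)-\ell(0))/(rM)$. Then $|\xi|=1-\delta$ and $|V-\xi\cdot x|\le\delta$ in $D_1$. Moreover
\[
\dv(e^b|\nabla V|^{P-2}\nabla V)=0,\qquad P(x)=p(rx),\quad b=(P-P(0))\log M .
\]
We have $\delta\ge\frac12r^{7/8}$ and $|\log M|\le C|\log r|$. So $\Lip P+\Lip b\le Cr|\log r|\le\delta$ if $r_0$ is small.

By Theorem \ref{fan}, $V$ is bounded in $C^{1,\alpha}(\overline D_{3/4})$. Fix a smooth domain $G$ with $D_{2/3}\subset G\subset D_{3/4}$. Let $P_j,b_j$ be mollifications of Lipschitz extensions of $P,b$. Let $V_j$ solve the equation of Theorem \ref{fan} in $G$ with these coefficients, with $\ep=1/j$, zero source, and boundary values $V$. For some $\alpha'>0$ the $V_j$ are bounded in $C^{1,\alpha'}(\overline G)$ by a uniform constant. By uniqueness they converge to $V$ in $C^1(\overline G)$, so $|V_j-\xi\cdot x|\le2\delta$ for large $j$. By Schauder theory $V_j\in C^\infty(\overline D_{1/2})$. With $w=|\nabla V_j|$,
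\[
\Delta V_j+\frac{(P_j-2)w^2}{\ep+w^2}(V_j)_{\nu\nu}=F_j:=-\nabla V_j\cdot\big(\nabla b_j+\tfrac12\log(\ep+w^2)\nabla P_j\big),
\]
and $|F_j|\le C\delta w^{1/2}$. Thus Lemma \ref{GB} applies to $V_j$.

Let $0<\tau\le\frac12$. On the ball of radius $c(\tau)$ about a point where $w\ge\tau$, the coefficients of this equation have H\"older norm at most $C(\tau)$. The interior and boundary $W^{2,4}$ estimates \cite[Theorems 9.11 and 9.13]{GT}, applied to $V_j-\xi\cdot x$, give
\[
\|D^2V_j\|_{L^4(D_{1/4}\cap\{w\ge\tau\})}\le C(\tau)\delta .
\]
By interpolation between $C^0$ and $C^{1,\alpha'}$, there is a constant $\delta_1>0$ such that $\{w<\tau\}\cap D_{1/4}$ is empty if $\delta\le\delta_1$. If $\delta>\delta_1$, Lemma \ref{GB} bounds the integral of $|D^2V_j|^2$ over this set by $C\tau\le C\delta_1^{-2}\tau\delta^2$. In both cases
\[
\int_E|D^2V_j|^2\le\big(C\tau+C(\tau)|E|^{1/2}\big)\delta^2\qquad\text{for }E\subset D_{1/4}.
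\]
Let $j\to\infty$, take the infimum over $\tau$, and scale back.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{boundary}

Let $N=3$. By Proposition \ref{local}, we only have to prove $H^2$ regularity near points where $p>3$. Near such a point $f=0$, and $u$ is continuous up to the boundary by Morrey's embedding. At an interior point, Lemma \ref{flat} applies with $\ell=0$ and $A=C/r$.

So consider a boundary point, which we take to be the origin. Near it, after a rotation,
\[
\Om=\{\rho>0\},\qquad\rho(x)=x_3-\varphi(x'),
\]
with $\varphi$ Lipschitz. Since $\Om$ is convex or $C^2$, there is $K_0>0$ such that $\psi=\varphi+K_0|x'|^2$ is convex and the measure $\mu=\Delta\psi$ dominates Lebesgue measure.

From now on $z\in\R^2$ and $r>0$ are small. Constants may depend on $\Om$, $p$, $\|g\|_{H^2}$ and the supremum of $|u|$ near $0$. We write $B'_r(z)$ for discs, $\hat z=(z,\varphi(z))$ and $\Om(z,r)=\Om\cap B_r(\hat z)$. Define
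\begin{gather*}
\omega_v(z,r)=\min_{\ell\text{ affine}}\Big\{\frac1r\sup_{\Om(z,r)}|v-\ell|+r^{7/8}(1+|\nabla\ell|)\Big\}\qquad(v=u\text{ or }g),\\
m(z,r)=\frac1r\sup_{\Om(z,r)}|u-g|,\qquad\kappa(z,r)=\frac{\mu(B'_r(z))}r .
\end{gather*}
The functions $\omega_v$ and $m$ are at most $C/r$. By Lemma \ref{convex}(i), $\pi r\le\kappa\le C$. We also have
\begin{equation}\label{mono}
\omega_v(z,r)\le\frac Rr\,\omega_v(\zeta,R)\qquad\text{if }\Om(z,r)\subset\Om(\zeta,R)\text{ and }r\le R .
\end{equation}
We say that a function $F(z,r)$ belongs to $\Sq$ if, for some $R>0$,
\[
\int_0^R\int_{|z|<R}F(z,r)^2\,dz\,\frac{dr}{r^2}<\infty .
\]
This class is invariant under $r\mapsto Cr$. We show in turn that $\omega_g$, $\kappa m$ and $\omega_u$ belong to $\Sq$.

\subsection{The boundary datum}

\begin{lema}\label{datum}
$\omega_g\in\Sq$.
\end{lema}

\begin{proof}
Let $B^*=B_r(\hat z+(2\Lip\varphi+3)re_3)$, and let $\ell$ be the first order Taylor polynomial of $g$ averaged over $B^*$. For $y\in\Om(z,r)$, let $\mathcal C_y$ be the convex hull of $\{y\}\cup B^*$. On $\mathcal C_y$ we have $\rho(x)\ge c|x-y|$. Sobolev's integral representation \cite[Chapter 4]{BS} and the Cauchy--Schwarz inequality give
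\[
|g(y)-\ell(y)|\le C\int_{\mathcal C_y}\frac{|D^2g(x)|}{|x-y|}\,dx\le Cr^{1/4}\Big(\int_{\Om(z,Cr)}|D^2g|^2\rho^{1/2}\Big)^{1/2}.
\]
Moreover $|\nabla\ell|^2\le Cr^{-3}\int_{B^*}|\nabla g|^2$, and $\rho\ge cr$ on $B^*$. Let $\Gamma=|D^2g|+\rho^{-1/8}(1+|\nabla g|)$. This function is in $L^2$ near $0$, because $\nabla g\in L^6$. We have shown that
\[
\omega_g(z,r)^2\le Cr^{-3/2}\int_{\Om(z,Cr)}\Gamma^2\rho^{1/2}.
\]
If $x\in\Om(z,Cr)$, then $|z-x'|<Cr$ and $r\ge c\rho(x)$. By Fubini's theorem,
\[
\iint\omega_g^2\,dz\,\frac{dr}{r^2}\le C\int\Gamma^2\rho^{1/2}\int_{c\rho}^\infty r^{-3/2}\,dr\,dx\le C\int\Gamma^2 .\qedhere
\]
\end{proof}

\subsection{A barrier}

Given $z$, fix a subgradient $\xi$ of $\psi$ at $z$, and put
\[
h(y)=\psi(z+y)-\psi(z)-\xi\cdot y\ge0,\qquad y=x'-z,\qquad t=\rho(x)+h(y).
\]
Then $t-K_0|y|^2$ is an affine function of $x$, and $\partial_3t=1$. The map $x\mapsto(y,t)$ is a smooth change of variables with uniform bounds. It sends $\hat z$ to $0$ and $\Om$ to $\{t>h(y)\}$. The sets $Z(z,r)=\{x\in\Om:|(y,t)|<r\}$ satisfy
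\[
\Om(z,r/C_1)\subset Z(z,r)\subset\Om(z,C_1r)
\]
for some $C_1\ge1$.

\begin{lema}\label{barrier}
There are $c_0,C_0>0$, with $c_0\sup\kappa<1$, such that the following holds for small $r$. Let $\ell$ be affine, let $\lambda,\gamma\ge0$, and let $r^{7/8}(1+|\nabla\ell|+\lambda)\le\epsilon\le r^{-2}$. If
\[
|u-\ell|\le\lambda t+\epsilon r\quad\text{and}\quad|g-\ell|\le\gamma r\qquad\text{in }Z(z,r),
\]
then in $Z(z,c_0r)$
\[
|u-\ell|\le\big((1-c_0\kappa(z,r/8))\lambda+C_0\epsilon\big)t+C_0\epsilon\frac{|y|^2}r+\gamma r .
\]
\end{lema}

\begin{proof}
By Lemma \ref{convex}(i) and (iii), after rotating the $y$ variables,
\begin{equation}\label{halfplane}
h(y)\ge br\quad\text{for }y_1\ge r/4,\qquad\text{where }b=c\,\kappa(z,r/8)\le1 .
\end{equation}
In the variables $(y,t)$, the matrices $\mathcal A$ of \eqref{super} are transformed into matrices with fixed ellipticity constants. Let $\mathcal M^\pm$ be the Pucci operators with these constants.

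Fix a smooth domain $G$ with $B_{1/2}^+\subset G\subset B_1^+$. Let $\Phi\in C^2(G)\cap C^1(\overline G)$ solve $\mathcal M^-(D^2\Phi)=0$, with smooth, nonnegative, nonzero boundary values supported in $\{t=0,\ y_1>\frac14,\ |y|<\frac12\}$. It exists by the Evans--Krylov theory; see \cite[Chapter 17]{GT} and \cite[Chapter 9]{CC}. Multiplying $\Phi$ by a small constant and using Hopf's lemma, we have
\[
0\le\Phi\le1,\qquad\Phi\le t\ \text{ if }y_1\le\tfrac14,\qquad\Phi\ge ct\ \text{ near }0 .
\]
Let $\Psi=4(|y|^2+t^2)+C(2t-t^2)$, with $C$ so large that $\mathcal M^+(D^2\Psi)\le-1$. On $O=\{x\in\Om:(y,t)/r\in G\}$ consider
\[
W=\lambda\big(t-br\,\Phi(\tfrac yr,\tfrac tr)\big)+\epsilon r\,\Psi(\tfrac yr,\tfrac tr)+\gamma r .
\]

On $\partial O\cap\Om$ we have $\Phi=0$ and $\Psi\ge1$. On $\partial O\cap\partial\Om$ we have $t=h(y)$, and then $br\Phi\le t$. Indeed, this follows from $\Phi\le t/r$ if $y_1\le r/4$, and from \eqref{halfplane} otherwise. Hence $|u-\ell|\le W$ on $\partial O$.

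In $O$ we have $\tr(\mathcal AD_x^2W)\le-\epsilon/r+C(\lambda+\epsilon)$. Also $1+|\nabla\ell|+|\nabla W|\le Cr^{-7/8}\epsilon\le Cr^{-3}$. So the left-hand side of \eqref{super}, computed for $W\pm\ell$, is at most
\[
-\epsilon/r+C\epsilon\,r^{-7/8}|\log r|,
\]
which is negative for small $r$. By comparison, $|u-\ell|\le W$ in $O$. The conclusion follows from $\Phi\ge ct$ near $0$ and $\Psi\le4|y|^2+Ct$.
\end{proof}

\subsection{The curvature term}

\begin{lema}\label{curvature}
$\kappa m\in\Sq$.
\end{lema}

\begin{proof}
{\it Step 1: iteration.} Fix $\theta\le\min\{c_0,\frac12\}$ with $(1+C_0)\theta^{1/8}\le1$. Let $r_k=\theta^kR$, with $R$ small. For $|z|<2R$ put
\[
\gamma_k=C_1\omega_g(z,C_1r_k),\qquad b_k=c_0\kappa(z,r_k/8)\in(0,1),
\]
and let $\ell_k$ be optimal for $\omega_g(z,C_1r_k)$. Then $|g-\ell_k|\le\gamma_kr_k$ in $Z(z,r_k)$, and $r_k^{7/8}(1+|\nabla\ell_k|)\le\gamma_k$. Let $M_0$ bound $|u-g|$ near $0$. Define Borel functions of $z$ by $\lambda_0=0$, $\epsilon_0=\gamma_0+M_0/R$ and
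\begin{equation}\label{rec}
\lambda_{k+1}=(1-b_k)\lambda_k+C_0\epsilon_k,\qquad\epsilon_{k+1}=\theta^{3/4}\epsilon_k+\frac{2\gamma_k}\theta+\gamma_{k+1}.
\end{equation}
Since $\gamma_k\le C/r_k$, we have $\gamma_k\le\epsilon_k\le C/r_k\le r_k^{-2}$ if $R$ is small. We claim that
\begin{equation}\label{induct}
|u-\ell_k|\le\lambda_kt+\epsilon_kr_k\ \text{ in }Z(z,r_k),\qquad r_k^{7/8}(1+|\nabla\ell_k|+\lambda_k)\le\epsilon_k .
\end{equation}
This is clear for $k=0$. If it holds for $k$, then Lemma \ref{barrier} gives, in $Z(z,r_{k+1})$,
\[
|u-\ell_k|\le\lambda_{k+1}t+C_0\theta\epsilon_kr_{k+1}+\gamma_kr_k .
\]
In the same set $|\ell_k-\ell_{k+1}|\le\gamma_kr_k+\gamma_{k+1}r_{k+1}$. This proves the first inequality for $k+1$. The second follows from $r_{k+1}^{7/8}\lambda_{k+1}\le\theta^{7/8}(1+C_0)\epsilon_k\le\theta^{3/4}\epsilon_k$.

By convexity of the square, \eqref{rec} gives $\lambda_{k+1}^2\le(1-b_k)\lambda_k^2+C_0^2\epsilon_k^2/b_k$. Summing over $k$, we obtain
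\begin{equation}\label{hardy}
\sum_kb_k(\lambda_k^2+\epsilon_k^2)\le C\sum_k\frac{\epsilon_k^2}{b_k}.
\end{equation}

{\it Step 2: integration against $\mu$.} If $|z-\zeta|<s/2$, then $B'_{s/2}(\zeta)\subset B'_s(z)$. So Fubini's theorem gives, for $F\ge0$,
\[
\int\frac{F(z)\,d\mu(z)}{\mu(B'_s(z))}=\frac4{\pi s^2}\int\!\!\int_{B'_{s/2}(\zeta)}\frac{F(z)\,d\mu(z)}{\mu(B'_s(z))}\,d\zeta\le\frac4{\pi s^2}\int\sup_{B'_{s/2}(\zeta)}F\,d\zeta .
\]
Write $\|F\|_k^2=\int_{|z|<2R}F^2b_k^{-1}d\mu$. Taking $s=r_k/8$ and using \eqref{mono}, we find, for $j\le k$,
\[
\|1\|_k^2\le C\theta^{-k},\qquad\|\gamma_j\|_k^2\le C\theta^{j-k}E_j,\qquad E_j=\frac1{r_j}\int_{|\zeta|<3R}\omega_g(\zeta,Cr_j)^2d\zeta .
\]
Lemma \ref{datum} and \eqref{mono} show that $\sum E_j<\infty$. With $R$ now fixed, \eqref{rec} gives $\epsilon_k\le C\theta^{3k/4}+C\sum_{j\le k}\theta^{3(k-j)/4}\gamma_j$. Therefore
\[
\|\epsilon_k\|_k\le C\theta^{k/4}+C\sum_{j\le k}\theta^{(k-j)/4}E_j^{1/2},
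\]
and this sequence is square summable. By \eqref{hardy},
\begin{equation}\label{summable}
\sum_k\int_{|z|<2R}b_k(\lambda_k^2+\epsilon_k^2)\,d\mu<\infty .
\end{equation}

{\it Step 3: conclusion.} Let $c>0$ be a small constant, and let $|\zeta|<R$ and $cr_{k+1}<r\le cr_k$. For each $z\in B'_r(\zeta)$ we have $\Om(\zeta,r)\subset Z(z,r_k)$ and $B'_r(\zeta)\subset B'_{r_k/8}(z)$. Thus $m(\zeta,r)\le C(\lambda_k(z)+\epsilon_k(z))$ by \eqref{induct}, and $\kappa(\zeta,r)\le Cb_k(z)$. It follows that
\[
(\kappa m)^2(\zeta,r)=\frac{\mu(B'_r(\zeta))}{r}(\kappa m^2)(\zeta,r)\le\frac Cr\int_{B'_r(\zeta)}b_k(\lambda_k^2+\epsilon_k^2)\,d\mu .
\]
Integrating with respect to $d\zeta\,dr/r^2$ over this range of $r$, we get at most a constant times the $k$-th term of \eqref{summable}.
\end{proof}

\subsection{Approximation by affine functions}

\begin{lema}\label{decay}
$\omega_u\in\Sq$.
\end{lema}

\begin{proof}
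Let $C_2$ be a large constant and $e(z,r)=(\omega_g+\kappa m)(z,C_2r)$. By Lemmas \ref{datum} and \ref{curvature}, $e\in\Sq$. We show that there are $c,\theta\in(0,\frac12)$ such that, for small $z$ and $r$,
\begin{equation}\label{step}
\frac1{\theta\,|B'_{cr}|}\int_{B'_{cr}(z)}\omega_u(\zeta,\theta r)^2\,d\zeta\le\frac12\,\omega_u(z,r)^2+C_\theta\,e(z,r)^2 .
\end{equation}
This implies the lemma. Indeed, let $I(r)=r^{-1}\int_{|z|<R+2r}\omega_u(z,r)^2dz$. Integrating \eqref{step} in $z$ gives
\[
I(\theta r)\le\frac12I(r)+\frac Cr\int_{|z|<3R}e(z,r)^2dz\qquad(r\le R).
\]
Hence $\int_\delta^{\theta R}I\,\frac{dr}r\le\frac12\int_\delta^RI\,\frac{dr}r+C$ for all small $\delta>0$. Since $I(r)\le Cr^{-3}$, we can absorb and let $\delta\to0$.

To prove \eqref{step}, write $\omega=\omega_u(z,r)$. Let $\gamma,\kappa,m$ be the values of $\omega_g,\kappa,m$ at $(z,C_2r)$, so that $e=\gamma+\kappa m$. Let $\ell_u$ and $\ell_g$ be optimal for $\omega$ and $\gamma$. Constants without the subscript $\theta$ do not depend on $\theta$. We have $\omega\le C(m+\gamma)$. If $\kappa\ge\theta^2$, then $\omega\le C_\theta e$, and \eqref{step} follows from \eqref{mono}. So assume that $\kappa<\theta^2$.

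{\it Step 1: flattening.} By Lemma \ref{convex}(ii) and $\kappa\ge\pi r$, we have $h(y)+K_0|y|^2\le C\kappa r$ for $|y|\le r$. So there is an affine function $s$, with $\partial_3s=1$ and $|\nabla s|\le C$, such that
\[
s\le\rho\le s+C\kappa r\qquad\text{for }|x'-z|\le r .
\]
Let $\zeta^*$ be the point of the plane $\{s=0\}$ above $\zeta$. Then $|\zeta^*-\hat\zeta|\le C\theta^2r$ for $|\zeta-z|\le r$. For small $\theta$, the half-ball $D=B_{r/2}(z^*)\cap\{s>0\}$ lies in $\Om(z,r)$. Its flat face lies in the strip $\Sigma=\overline{\Om(z,r)}\cap\{s\le0\}$. On $\Sigma$ we have $\rho+|s|\le C\kappa r$.

For $x\in\Om(z,r)$, apply Lemma \ref{barrier} with centre $x'$ and radius a large multiple of $r$, taking $\ell=\ell_g$, $\lambda=0$ and $\epsilon=C(m+\gamma)$. This is allowed if $C_2$ is large. At the point $x$ we have $y=0$ and $t=\rho(x)$. We obtain
\[
|u-\ell_g|(x)\le C(m+\gamma)\rho(x)+C\gamma r .
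\]
In particular $|u-\ell_g|\le Cre$ on $\Sigma$.

Since $\Om(z,r)$ contains a ball of radius comparable to $r$, we have $|\nabla(\ell_u-\ell_g)|\le C(m+\gamma)$. So the affine function $\ell=\ell_g+s\,\partial_3(\ell_u-\ell_g)$ satisfies
\begin{equation}\label{strip}
|u-\ell|\le C_3re\qquad\text{on }\Sigma .
\end{equation}
The difference $\ell_u-\ell$ does not depend on $x_3$. On the flat face of $D$ it is bounded by $r(\omega+C_3e)$. Consequently $|\ell_u-\ell|+r|\nabla(\ell_u-\ell)|\le Cr(\omega+e)$ in $\Om(z,r)$.

{\it Step 2: replacement.} Let $T(\tau)=\operatorname{sgn}(\tau)(|\tau|-C_3re)_+$. Let $v$ solve $\Delta_{p(x)}v=0$ in $D$, with boundary values $\ell+T(u-\ell)$. By \eqref{strip}, $v=\ell$ on the flat face. By comparison, $|u-v|\le C_3re$ in $D$. So Lemma \ref{flat} applies to $v$ and $\ell$ in $D$, with $A=C(\omega+e)$. Note that $\kappa A\le Ce$.

For $|\zeta-z|<cr$ let $D_\zeta=B_{2\theta r}(\zeta^*)\cap\{s>0\}$. If $c$ and $\theta$ are small, the union $E$ of these half-balls lies in $B_{r/8}(z^*)$, and $|E|\le C\theta r^3$. Thus
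\begin{equation}\label{thin}
\int_E|D^2v|^2\le\sigma(C\theta)\,rA^2 .
\end{equation}

{\it Step 3: the smaller scale.} Let $\ell_\zeta$ be a best uniform affine approximation of $v$ on $D_\zeta$. By the Sobolev and Poincar\'e inequalities,
\[
\sup_{D_\zeta}|v-\ell_\zeta|\le C(\theta r)^{1/2}\|D^2v\|_{L^2(D_\zeta)} .
\]
This supremum is also at most $Ar$, so $|\nabla(\ell_\zeta-\ell)|\le CA/\theta$. If $r$ is small in terms of $\theta$, it follows that $(\theta r)^{7/8}(1+|\nabla\ell_\zeta|)\le C\theta^{7/8}A$.

A point $x\in\Om(\zeta,\theta r)$ lies either in $D_\zeta$ or in $\Sigma$. In the second case, its vertical projection $x^*$ on $\{s=0\}$ lies in $\overline D_\zeta$, and $|x-x^*|\le C\kappa r$. Since $v(x^*)=\ell(x^*)$, \eqref{strip} gives
\[
|u-\ell_\zeta|(x)\le C_3re+|v-\ell_\zeta|(x^*)+C\kappa rA/\theta .
\]
In both cases $|u-\ell_\zeta|(x)\le\sup_{D_\zeta}|v-\ell_\zeta|+C_\theta re$. Therefore
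\[
\omega_u(\zeta,\theta r)^2\le\frac C{\theta r}\int_{D_\zeta}|D^2v|^2+C\theta^{7/4}A^2+C_\theta e^2 .
\]
A given point lies in $D_\zeta$ only for $\zeta$ in a disc of radius $2\theta r$. Averaging over $\zeta$ and using \eqref{thin}, we bound the left-hand side of \eqref{step} by
\[
C\big(\sigma(C\theta)+\theta^{3/4}\big)(\omega+e)^2+C_\theta e^2 .
\]
This proves \eqref{step} once $\theta$ is small enough.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
For a small constant $c$, the ball with centre $\hat z+\frac r2e_3$ and radius $4cr$ lies in $\Om(z,r)$. Let $B_{z,r}$ be the concentric ball of radius $cr$. Lemma \ref{flat}, with $A=C\omega_u(z,r)$, gives
\[
\int_{B_{z,r}}|D^2u|^2\le Cr\,\omega_u(z,r)^2 .
\]
Each $x\in\Om$ close to $0$ belongs to $B_{z,r}$ whenever $|z-x'|+|r-2\rho(x)|<c'\rho(x)$, for some $c'>0$. Multiply by $r^{-3}$ and integrate in $z$ and $r$. For some $R'>0$, Lemma \ref{decay} yields
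\[
\int_{\Om\cap B_{R'}}|D^2u|^2\le C\int_0^R\int_{|z|<R}\omega_u(z,r)^2\,dz\,\frac{dr}{r^2}<\infty .
\]
Thus $u$ is in $H^2$ near every point of $\overline\Om$, and the theorem follows by compactness.
\end{proof}

\section{The case $N\ge5$}\label{high}

In this section $p>2$ is constant. A boundary bump of unit height and small radius $s$ has $H^2$ norm of order $s^{(N-4)/2}$. We show that its effect on the solution at unit distance can be much larger than that. We then place many such bumps on the sphere, with alternating signs.

The first lemma provides the lower barrier. Homogeneous functions of this kind are a standard tool for $p$-harmonic measure; see \cite{LMTW}.

\begin{lema}\label{kernel}
Let $N$ and $p$ be as in Theorem \ref{counter}. There are $a\ge1$ and $0<\beta<\frac{N-4}2$ such that $H(x)=x_N^a|x|^{-a-\beta}$ is $p$-subharmonic in $\{x_N>0\}$.
\end{lema}

\begin{proof}
The gradient of $H$ does not vanish. With $\nu=\nabla H/|\nabla H|$ and $T=|x'|^2/x_N^2$, a computation in polar coordinates gives
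\begin{align*}
|x|^2\Delta H/H&=a(a-1)T-a(N-1)+\beta(\beta+2-N),\\
|x|^2H_{\nu\nu}/H&=\beta(\beta+1)+\frac{a^2T}{\beta^2+a^2T}\big(\beta^2-a+a(a-1)T\big).
\end{align*}
We need $L:=|x|^2(\Delta H+(p-2)H_{\nu\nu})/H\ge0$.

For $N\ge6$ take $a=1$. Then
\[
L=(\beta+1)\Big[(p-1)\beta-(N-1)+(p-2)(\beta-1)\frac T{\beta^2+T}\Big].
\]
At $\beta=\frac{N-4}2\ge1$, the hypothesis on $p$ says that $(p-1)\beta>N-1$. So $L>0$ for all $T$, and this remains true for slightly smaller $\beta$.

For $N=5$ take $a=\frac98$ and put $X=4a^2T$. At $\beta=\frac12$,
\[
36L=X-207+(p-2)\Big(1+X+\frac{65}{2(1+X)}-\frac{13}2\Big).
\]
The last factor is at least $\sqrt{130}-\frac{13}2>4.9$. So $36L\ge X+3$ if $p\ge45$. Since $|\partial_\beta L|\le C(1+X)$ near $\beta=\frac12$, we may again decrease $\beta$ slightly.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{counter}}]
Let $H$ and $\beta$ be as in Lemma \ref{kernel}, and let $\Lambda=N+p-2$. By \eqref{super}, for any unit vector $e$ and any affine $\ell$,
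\begin{equation}\label{quad}
|x|^2-\Lambda(x\cdot e)^2+\ell(x)\quad\text{is $p$-superharmonic.}
\end{equation}

{\it Step 1: the datum.} Write $x=(\varrho\cos\vartheta,\varrho\sin\vartheta,x'')$. Fix an integer $k$ with $k(\frac12-\alpha)>3+\beta$, and then an integer $n_0$ with $100\Lambda n_0^{-2}\le2^{-10k}$. For $j\ge1$ put
\[
s_j=n_0^{-4^j},\qquad\delta_j=s_j^k,\qquad n_j=s_j/\delta_j,\qquad h_j=\delta_j^{3/2}s_j^{-1-\beta}.
\]
Then $n_j$ is a multiple of $n_0$, and $h_j\le\delta_j$. The half-hyperplanes $\{\vartheta=i\pi/n_j\}$, which we call walls, cut $\R^N$ into $2n_j$ wedges.

Choose a maximal $2\delta_j$-separated subset of
\[
\{z\in\partial B:\ \vartheta=\pi/(2n_j),\ s_j\le\varrho\le2s_j\}.
\]
Let $\mathcal Z_j$ be the union of its rotations by the angles $i\pi/n_j$, $0\le i<2n_j$. Give the points of the $i$-th copy the sign $\operatorname{sg}(z)=(-1)^i$. The number of points in $\mathcal Z_j$ is comparable to $s_j^2\delta_j^{1-N}$. The balls $B_{\delta_j}(z)$, $z\in\mathcal Z_j$, are disjoint, and each lies in one wedge.

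Let $0\le\chi\le1$ be smooth and radial, equal to $1$ on $B_1$ and supported in $B_2$. Set
\[
g_j(x)=h_j\sum_{z\in\mathcal Z_j}\operatorname{sg}(z)\,\chi\Big(\frac{x-z}{s_j\delta_j}\Big),\qquad g=\sum_{j\ge1}g_j .
\]
The function $g_j$ is supported in $\{s_j/2<\varrho<3s_j\}$, and it is odd under reflection in each of its walls. Moreover
\begin{gather*}
\|g_j\|_{C^{1,\alpha}}\le Ch_j(s_j\delta_j)^{-1-\alpha}\le Cs_j^{1/2},\\
\|g_j\|_{H^2}^2\le Cs_j^2\delta_j^{1-N}h_j^2(s_j\delta_j)^{N-4}=Cs_j^{N-4-2\beta}.
\end{gather*}
Hence $g\in H^2(B)\cap C^{1,\alpha}(\overline B)$. Let $u\in C(\overline B)$ be $p$-harmonic with boundary values $g$. Then $|u|\le1$. By uniqueness, $u$ is odd with respect to each hyperplane containing a set $\{\vartheta=i\pi/n_0\}$, so it vanishes there. From now on $j$ is large.

{\it Step 2: separating the scales.} Let $M(r)$ be the maximum of $|u|$ on $\overline B\cap\{\varrho=r\}$. Let $6s_j\le r\le s_{j-1}/4$, and put $M^*=\sup_{[r/2,2r]}M$. Take $x_0\in B$ with $\varrho(x_0)=r$ and $u(x_0)\neq0$. Let $O$ be the intersection of $B\cap B_{r/2}(x_0)$ with the wedge $\{i\pi/n_0<\vartheta<(i+1)\pi/n_0\}$ containing $x_0$. Then $u=0$ on $\partial O\cap B_{r/2}(x_0)$.

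Let $e$ be the angular unit vector at $x_0$. Then $x_0\cdot e=0$, and $|x\cdot e|\le d:=5r/n_0$ in $O$. By \eqref{quad} and comparison,
\[
|u|\le4M^*r^{-2}\big(|x-x_0|^2+\Lambda(d^2-(x\cdot e)^2)\big)\qquad\text{in }O .
\]
Evaluating at $x_0$ gives $M(r)\le2^{-10k}\sup_{[r/2,2r]}M$. Start from $r=s_j^{1/2}$. Since $s_{j-1}=s_j^{1/4}$, we can iterate at least $\frac15\log_2(1/s_j)$ times. So $M(s_j^{1/2})\le\delta_j^2$.

Let $v_j$ be $p$-harmonic in the convex set $A_j=B\cap\{\varrho<s_j^{1/2}\}$, with boundary values $g_j$. In $\overline A_j$ we have $|g-g_j|\le h_{j+1}\le\delta_j^2$. By comparison,
\begin{equation}\label{close}
|u-v_j|\le\delta_j^2\qquad\text{in }A_j .
\end{equation}
By symmetry, $v_j$ vanishes on all the walls of $g_j$. By the maximum principle, in each wedge it has the sign of the bumps in that wedge.

{\it Step 3: the effect of one bump.} We drop the index $j$. Fix $z\in\mathcal Z$ with positive sign, and put $R=s\delta$. Then $v\ge0$ in $B\cap B_\delta(z)$, and $v=h$ on $\partial B\cap B_R(z)$. With $t=(z-x)\cdot z$, \eqref{quad} gives
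\[
h-v\le hR^{-2}\big(|x-z|^2+\Lambda(Rt-t^2)\big)\qquad\text{in }B\cap B_R(z).
\]
So $v\ge h/2$ in $B\cap B_{2c_1R}(z)$, for some $c_1=c_1(N,p)>0$.

Let $z'=(1-\delta^2)z$. The half-ball $D=\{|x-z'|<\delta/2,\ (x-z')\cdot z<0\}$ lies in $B\cap B_\delta(z)$. Also $B_{c_1R}(z')\subset B_{2c_1R}(z)$. Use orthonormal coordinates $y$ centred at $z'$, whose last axis points along $-z$. Since $H(y)\le|y|^{-\beta}$, comparison in $D\setminus\overline{B}_{c_1R}(z')$ gives
\[
v\ge\frac h2(c_1R)^\beta\big(H(y)-(\delta/2)^{-\beta}\big).
\]
For a small constant $c_2$, we have $H\ge2(\delta/2)^{-\beta}$ on the ball $B^z=B_{c_2\delta}(z'-2c_2\delta z)$. Therefore
\begin{equation}\label{lower}
v\ge c\,hs^\beta=c\,\delta^{3/2}/s\qquad\text{in }B^z .
\end{equation}

{\it Step 4: conclusion.} Suppose that $u\in H^2(B)$. The centre of $B^z$ lies on the hyperplane $\Pi$ that bisects the wedge of $z$. For $x\in B^z\cap\Pi$, let $I_x$ be the segment through $x$, orthogonal to $\Pi$, that joins the two walls. Its length is at most $C\delta$, and $|x|\le1-c_2\delta$. So $I_x\subset B\cap\{s/2<\varrho<3s\}$.

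By \eqref{close} and \eqref{lower}, $|u|\le\delta^2$ at the ends of $I_x$, while $u\ge c\,\delta^{3/2}/s$ at its midpoint. Hence, for a.e.\ such $x$,
\[
\int_{I_x}|D^2u|^2\ge c\,\delta^{-3}(\delta^{3/2}/s)^2=c\,s^{-2}.
\]
These segments are pairwise disjoint. Integrate over $x\in B^z\cap\Pi$, and sum over the points $z$ with positive sign. We get
\[
\int_{B\cap\{s_j/2<\varrho<3s_j\}}|D^2u|^2\ge c\,s_j^{-2}\,\delta_j^{N-1}\,s_j^2\delta_j^{1-N}=c
\]
for every large $j$. These sets are disjoint, which contradicts $u\in H^2(B)$.
\end{proof}

\section{Comments}\label{comments}

Let $N=3$, let $p$ be constant and let $f=0$. Then all our bounds depend on $g$ only through an upper bound for $\|g\|_{H^2}$. For $p\le3$ this is because $H^2\subset W^{1,p}$. For $p>3$ it is because Section \ref{boundary} uses only $\|g\|_{H^2}$ and $\sup|u|\le\sup|g|$. By homogeneity,
\[
\|u\|_{H^2(\Om)}\le C(p,\Om)\,\|g\|_{H^2(\Om)}\qquad\text{for all }1<p<\infty .
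\]

The number $3$ in (H2) is optimal in every dimension. For constant $p\ge3$, consider $u=\big||x|^2-\frac14\big|^{p/(p-1)}$ in the unit ball. This function is constant on the boundary and $\Delta_pu$ is Lipschitz, but $u\notin H^2$.

Our results leave open the range $p\ge4$ for $N=4$, the range $\frac{11}3\le p<45$ for $N=5$, and the range $3+\frac2{N-2}\le p\le3+\frac6{N-4}$ for $N\ge6$. We do not claim that the thresholds of Theorem \ref{counter} are sharp. Its proof works with any positive $p$-subharmonic function in the half-space that vanishes continuously on the boundary away from the origin and is homogeneous of degree $-\beta$, provided that $0<\beta<\frac{N-4}2$. This condition cannot hold for $N=4$. In that dimension, as far as we know, even interior $H^2$ regularity is open for large $p$.

\appendix

\section{Convex functions}\label{app}

\begin{lema}\label{convex}
Let $h\ge0$ be convex on an open disc in $\R^2$ containing $\overline{B'_{2r}}$. Suppose that $h(0)=0$, and let $\mu=\Delta h$. Then, with an absolute constant $C$:
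\begin{enumerate}
\item[(i)] $\mu(B'_r)\le C\sup_{B'_{2r}}h$;
\item[(ii)] $\sup_{B'_r}h\le C\mu(B'_{2r})$;
\item[(iii)] there is a unit vector $e$ such that $h(y)\ge\sup_{B'_r}h$ whenever $y\cdot e\ge r$.
\end{enumerate}
\end{lema}

\begin{proof}
For (i), take a cut-off function $\eta\ge0$ in $B'_{2r}$, equal to $1$ on $B'_r$, with $|\Delta\eta|\le Cr^{-2}$. Then $\mu(B'_r)\le\int h\Delta\eta$.

For (ii), note that $D^2h$ is a nonnegative matrix-valued measure, so its total variation is at most $\mu$. Two applications of Poincar\'e's inequality give an affine $\ell$ with $\int_{B'_{2r}}|h-\ell|\le Cr^2\mu(B'_{2r})$. Since $h-\ell$ is convex, it follows that $\sup_{B'_r}|h-\ell|\le C\mu(B'_{2r})$; see \cite[Section 6.3]{EG}. Finally, for $|y|<r$,
\[
h(y)\le h(y)+h(-y)-2h(0)\le4\sup_{B'_r}|h-\ell| .
\]

For (iii), the maximum of $h$ on $\overline{B'_r}$ is attained at some point $re$ with $|e|=1$. A subgradient $\xi$ at that point satisfies $\xi\cdot(y-re)\le0$ for $|y|\le r$. So $\xi$ is a nonnegative multiple of $e$, and $h(y)\ge h(re)$ when $y\cdot e\ge r$.
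\end{proof}

\end{document}
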